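\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Rev}{Rev}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}

\title{A Handicapped Vickrey Auction with $\ln(1/\eps)+O(1)$ Copies\\
of Each Bidder Earns $1-\eps$ of the Optimal Revenue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bulow and Klemperer showed that, for i.i.d.\ regular bidders, one more bidder
is worth as much to a seller as knowing the value distribution. For
non-identical bidders, the analogous theorems of Hartline and Roughgarden and
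of Fu, Liaw and Randhawa recover only a constant fraction of the optimal
revenue.

We determine how much competition is needed to recover almost all of it. With
$c$ copies of each bidder, the smallest fraction of the optimal revenue that a
truthful prior-independent auction must lose, in the worst matroid
environment, is $(1+o(1))e^{-c}$. The bound is attained by a Vickrey auction
with random handicaps. Five copies always give $99\%$ of the optimal revenue
and four do not, whereas the VCG auction needs at least $99$. With one
duplicate per bidder our auction earns $4/5$ of the optimum in every matroid,
more than the Vickrey auction can guarantee for a single item. No number of
copies guarantees the full optimum, even for a single item.

We also show that $O(\log(m/\eps))$ copies give $1-\eps$ of the optimal
revenue from non-identical additive bidders with $m$ independent regular items.
\end{abstract}

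\section{Introduction}

A seller can raise her revenue by learning about her bidders or by finding
more of them. Bulow and Klemperer \cite{BK96} compared these two options. When
values are i.i.d.\ and regular, the Vickrey auction \cite{Vic61} with one
extra bidder earns at least as much as Myerson's optimal auction \cite{M81}
without her. In a symmetric market, then, a little competition is a complete
substitute for knowledge of the prior.

Knowledge of the prior matters more when bidders come from different
populations, because the optimal auction then discriminates among them.
Hartline and Roughgarden \cite{HR09} proved that the VCG auction with one
duplicate of every bidder earns half of the optimal revenue in any matroid
environment. They also showed that it may earn only $3/4$, even for one item.
Fu, Liaw and Randhawa \cite{FLR19} proved that $3/4$ is the right constant for
one item and two populations. They further showed that, for one item and any
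number of populations, a single well-chosen duplicate earns a $0.108$
fraction, which Feng and Jin \cite{FJ24} raised to $0.3817$.

These theorems concede a constant fraction of the revenue, and so they leave
the original question open for asymmetric markets. \emph{Can competition
replace knowledge of the priors, and how much of it is needed?} Treating the
extra bidders as data is expensive. Learning a $(1-\eps)$-optimal single-item
auction for $n$ regular bidders takes $\tilde\Theta(n/\eps^3)$ samples from
each distribution \cite{CR14,GHZ19}.

\subsection{Main Results}

We give the seller $c$ bidders from each population, that is, the original
bidder and $c-1$ duplicates. She knows who belongs to which population and
knows nothing else about the distributions. The benchmark is the optimal
revenue from the original bidders.

\paragraph{An auction with exponentially small loss.}
Our auction draws a random handicap $u$ for each population. The population's
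score is the larger of its second-highest bid and $1-u$ times its highest bid.
Populations are selected by score, and the highest bidder of each selected
population is served. In every matroid environment this auction earns $4/5$ of
the optimal revenue when $c=2$, and a $1-\frac e2e^{-c}$ fraction when
$c\ge3$ (Theorem~\ref{thm:main}).

\paragraph{A matching impossibility result.}
In $k$-item auctions with unit demands, no truthful prior-independent auction
guarantees more than a $1-e^{-c}$ fraction (Theorem~\ref{thm:lower}). So for
$\eps\le0.1$, the number of copies needed for a $1-\eps$ fraction in all
matroids lies between
\[
 \ln(1/\eps)\qquad\text{and}\qquad\lceil\ln(1/\eps)+0.31\rceil .
\]
It is exactly three for $90\%$ and exactly five for $99\%$.

\begin{center}
\begin{tabular}{l|cccc}
Worst-case fraction over all matroids & $c=2$ & $c=3$ & $c=4$ & $c=5$\\\hline
VCG, at most & $0.667$ & $0.750$ & $0.800$ & $0.834$\\
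Handicapped auction, at least & $0.800$ & $0.932$ & $0.975$ & $0.990$\\
Any prior-independent auction, at most & $0.865$ & $0.951$ & $0.982$ & $0.994$
\end{tabular}
\end{center}

Even a single item requires $(1-o(1))\ln(1/\eps)$ copies on average, however
the recruits are divided among the populations. In particular, the exact
Bulow--Klemperer theorem has no prior-independent analogue for asymmetric
bidders. The handicaps give an exponential saving, since the Vickrey auction
needs $\Omega(1/\sqrt\eps)$ copies for one item and VCG needs $\Omega(1/\eps)$
for $k$ items (Example~\ref{ex:vcg}).

\paragraph{The sharp constant.}
A finer analysis replaces the factor $e/2$ by $1+O(1/c)$
(Theorem~\ref{thm:sharp}). The optimal loss is therefore $(1+o(1))e^{-c}$.

\paragraph{Additive bidders.}
Suppose that there are $m$ heterogeneous items, and that the bidders are
additive with independent regular values. Selling each item by a handicapped
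auction to $O(\log(m/\eps))$ copies of each bidder earns $1-\eps$ of the
revenue of the best Bayesian mechanism (Theorem~\ref{thm:additive}). Neither
the bidders nor the items need be identically distributed.

\paragraph{Related literature.}
Dhangwatnotai, Roughgarden and Yan \cite{DRY15} obtained prior-independent
approximations by using a bid from a bidder's own population as her reserve
price. Duplication under weaker assumptions than regularity is studied in
\cite{SS13,FJ24}. The literature on competition complexity
\cite{EFFTW17,FFR18,BW19,CS21,DRWX24,BFL26} recovers all or almost all of the
optimal revenue in multi-item and multi-unit auctions, but for i.i.d.\
bidders. Brustle et al.\ \cite{BCDEFV24} count copies of a non-identical
instance, as we do, for prophet inequalities with known distributions.

Fu, Immorlica, Lucier and Strack \cite{FILS15} showed that a random markup of
the second price improves on the Vickrey auction for i.i.d.\ bidders; see also
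\cite{AB20,HJL20}. Our handicaps are markups of this kind, applied between
populations and never within one. Their log-uniform density is familiar from
minimax-regret pricing \cite{BS08}. Mixtures of truncated distributions, which
we use for the impossibility result, are a standard tool in prior-independent
design \cite{HJ21}.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} describes the model. Section~\ref{sec:main} analyzes
the auction and Section~\ref{sec:lower} proves the impossibility result.
Section~\ref{sec:sharp} obtains the sharp constant, and
Section~\ref{sec:additive} treats additive bidders. Open questions are in
Section~\ref{sec:conclusion}.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Matroid environments.}
There are $n$ bidders with independent nonnegative values $v_i\sim F_i$. The
set of served bidders must belong to the family $\mathcal I$ of independent
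sets of a matroid on $[n]$. We delete loops, which can never be served. A
single item and $k$ identical items with unit demands are special cases.

\paragraph{Auctions with duplicate bidders.}
In the market with $c\ge2$ copies, bidder $i$ is replaced by a
\emph{population} of $c$ bidders with independent values from $F_i$. As in
\cite{HR09}, at most one member of each population is served, and the served
populations must form a set in $\mathcal I$. An auction is \emph{truthful} if
it is dominant-strategy incentive compatible and individually rational, in
expectation over its own coins. It is \emph{prior-independent} if it does not
depend on $F_1,\dots,F_n$. Our auctions are truthful for every outcome of
their coins.

\paragraph{Revenue curves.}
For a distribution $F$ let $Q(p)=\Pr[v\ge p]$. For a quantile $q\in(0,1]$ let
$v(q)=\max\{p:Q(p)\ge q\}$ and $R(q)=q\,v(q)$. The distribution is
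\emph{regular} if $R$ is concave. As in \cite{FLR19}, we take $R(0+)=0$ and
allow an atom at the top of the support. A bidder with uniform quantile $q$
has value $v(q)$ and \emph{virtual value} $\varphi=R'(q)\le v(q)$. For
$\gamma>0$ and $\tau\ge0$, integrating the decreasing function
$\gamma R'-\tau$ over the range where it is positive gives
\begin{equation}\label{eq:profit}
 \E(\gamma\varphi-\tau)^+=\sup_p\,(\gamma p-\tau)^+Q(p).
\end{equation}
We use the following form of regularity, proved in Appendix~\ref{app}.

\begin{claim}\label{claim:reg}
If $F$ is regular and $Q(p)>0$, then $1/Q$ is convex on $[0,p]$. In
particular $F$ has no atom in $[0,p)$, and
\begin{equation}\label{eq:odds}
 wQ(w)\ge pQ(p)\,(1-Q(w))\qquad\text{for }0\le w\le p.
\end{equation}
\end{claim}

\paragraph{The optimal revenue.}
We write $\OPT$ for the optimal revenue from the original $n$ bidders, over
all Bayesian incentive compatible (BIC) and interim individually rational
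mechanisms.

\begin{lemma}[\cite{M81,BR89}]\label{lem:myerson}
In any such mechanism, a bidder's expected payment is at most the expectation
of her virtual value times her allocation. For regular distributions,
$\OPT=\E\max_{S\in\mathcal I}\sum_{i\in S}\varphi_i^+$.
\end{lemma}

\paragraph{The second-highest bid.}
Let $B(x)=1-(1-x)^{c-1}(1+(c-1)x)$ be the probability of at least two
successes in $c$ independent trials with success probability $x$. The
second-highest value in a population is at least $t$ with probability
$B(Q(t))$. The next claim is also proved in Appendix~\ref{app}.

\begin{claim}\label{claim:B}
\textup{(a)} $B(x)/x^2$ is nonincreasing on $(0,1]$.
\textup{(b)} If $c\ge3$, then $B(x)\ge x(1-(1-x)^c)$.
\textup{(c)} If $c\ge6$, then $B(1/c)\ge1/6$, and $B(x)\ge x$ for $x\ge1/c$.
\end{claim}

\section{The Handicapped Auction with $c$ Copies of Each Bidder}
\label{sec:main}

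\begin{definition}[The handicapped auction]
Fix a distribution of handicaps on $[0,1)$.
\begin{enumerate}
\item For each population $i$, draw an independent handicap $u_i$. Let
$v_i^{(1)}\ge v_i^{(2)}$ be its two highest bids, and give it the score
\[
 s_i=\max\bigl\{v_i^{(2)},\ (1-u_i)\,v_i^{(1)}\bigr\}.
\]
\item Select a basis $W$ of the matroid greedily, in decreasing order of score.
\item Serve the highest bidder of each population in $W$, and charge her the
infimum of the bids with which she would have been served.
\end{enumerate}
All ties are broken in a fixed order. We write $\Rev$ for the expected revenue.
\end{definition}

A served bidder who raises her bid remains the highest in her population and
does not lower its score, so she is still served. Hence the auction is
truthful for every draw of the handicaps.

\begin{theorem}\label{thm:main}
For each $c\ge2$ there is a handicap distribution, depending only on $c$, such
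that for every matroid and all regular $F_1,\dots,F_n$,
\[
 \Rev\ge\tfrac45\OPT\quad\text{if }c=2,\qquad\qquad
 \Rev\ge\bigl(1-\tfrac12e^{1-c}\bigr)\OPT\quad\text{if }c\ge3 .
\]
\end{theorem}

\subsection{Warm-up: a rare bidder against a sure one}

This informal calculation explains where $e^{-c}$ comes from. It is not used
in the proofs. Suppose that there is one item, that one population always has
value $\tau$, and that another has value $p>\tau$ with a tiny probability $q$.
An informed seller offers the price $p$ to the rare bidder and gains
$q(p-\tau)=pqU$ over the sure sale, where $U=1-\tau/p$. The Vickrey auction
gains nothing to first order in $q$, because two rare bidders seldom bid high
together.

A handicap $u$ confronts the rare bidders with the price $w=\tau/(1-u)$. If
$u<U$, then $w<p$, and by regularity each copy accepts with probability at
least about $pq/w$. Each sale gains $w-\tau=uw$. The total gain is thus at
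least about $pq\,G(U)$, where
\begin{equation}\label{eq:G}
 G(U)=c\,\E\bigl[u\cdot\one\{u<U\}\bigr].
\end{equation}
To have $G(U)\ge U-\eps$ for every $U$, we give $u$ the density $1/(cu)$ on
$[\eps,1]$. This is a probability density exactly when $\eps=e^{-c}$.

\subsection{From one population to a matroid}

For $t\ge0$ let $A_t=\{j:s_j>t\}$. The \emph{threshold} of population $i$ is
\[
 \tau_i=\min\{t\ge0:\ A_t\setminus\{i\}\text{ does not span }i\}.
\]
It is independent of the values and the handicap of population $i$. The greedy
algorithm selects $i$ if $s_i>\tau_i$ and rejects it if $s_i<\tau_i$.

A served bidder pays at least $\tau_i$, because a score never exceeds the
highest bid. She may pay more in two disjoint events. If $v_i^{(2)}>\tau_i$,
then population $i$ is selected and pays $v_i^{(2)}$. If one member bids above
$\tau_i/(1-u_i)$ and all the others bid below $\tau_i$, then it is selected
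and pays $\tau_i/(1-u_i)$. Writing $T=\E\sum_{i\in W}\tau_i$, we obtain
\begin{equation}\label{eq:rev}
 \Rev\ge T+\sum_i\E\bigl[V_i(\tau_i)+M_i(\tau_i)\bigr].
\end{equation}
Here the \emph{Vickrey term} and the \emph{markup term} of a population are
\begin{align*}
 V(\tau)&=\int_\tau^\infty B(Q(t))\dd t,\\
 M(\tau)&=c\,(1-Q(\tau))^{c-1}\,\E_u\bigl[(w-\tau)\Pr[v>w]\bigr],
 \qquad w=\frac\tau{1-u}.
\end{align*}

The next lemma bounds the benchmark in the same form. It adapts the
replacement property of matroids used in \cite{HR09}.

\begin{lemma}\label{lem:matroid}
Suppose that $\Pr[u\le\alpha]\ge1/c$, where $\alpha\in[0,1)$. Let
$Z_1,\dots,Z_n$ be independent nonnegative random variables, with $Z_i$
stochastically dominated by $(1-\alpha)v_i$. Then
\[
 \E\max_{S\in\mathcal I}\sum_{i\in S}Z_i
 \le T+\sum_i\E\int_{\tau_i}^\infty\Pr[Z_i>t]\dd t .
\]
In particular, the left side is at most $\Rev$ if
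$V_i(\tau)+M_i(\tau)\ge\E(Z_i-\tau)^+$ for all $i$ and all $\tau\ge0$.
\end{lemma}

\begin{proof}
Let $N$ count the members of population $i$ with $(1-\alpha)v>t$. If $N\ge2$,
then $s_i>t$. If $N=1$, then $s_i>t$ with probability at least $1/c$. Hence
$\Pr[s_i>t]\ge\E N/c\ge\Pr[Z_i>t]$. We may therefore couple the variables so
that $Z_i\le s_i$ and the pairs $(Z_i,s_i)$ are independent across $i$. Then
$Z_i$ is independent of $\tau_i$.

Let $C_t=\{i\in A_t:\tau_i\le t\}$. No element of $C_t$ is spanned by the rest
of $A_t$, so $C_t\subseteq W$ and
$\rank(A_t\setminus C_t)=\rank(A_t)-|C_t|$. Also $|W\cap A_t|=\rank(A_t)$, and
every $i\in W$ with $\tau_i>t$ lies in $A_t$. Thus
\begin{equation}\label{eq:count}
 |\{i\in W:\tau_i>t\}|=\rank(A_t)-|C_t|=\rank(A_t\setminus C_t).
\end{equation}
The set $Y_t=\{i:Z_i>t\}$ is contained in $A_t$, so
\[
 \rank(Y_t)\le\rank(A_t\setminus C_t)+|Y_t\cap C_t|
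 =|\{i\in W:\tau_i>t\}|+|\{i:\tau_i\le t<Z_i\}| .
\]
The integral of $\rank(Y_t)$ over $t\ge0$ is the largest $Z$-weight of an
independent set. Integrating and taking expectations proves the first
statement. The second follows from \eqref{eq:rev}.
\end{proof}

It remains to study a single population facing a fixed threshold.

\begin{lemma}\label{lem:terms}
Let $F$ be regular, and let $0\le\tau<p$ with $q=Q(p)>0$. Put $x=Q(\tau)$ and
$U=1-\tau/p$. Then
\[
 V(\tau)\ge pq\,U\,\frac{B(x)}x
 \qquad\text{and}\qquad
 M(\tau)\ge pq\,(1-x)^c\,G(U).
\]
\end{lemma}

\begin{proof}
Define $\tilde Q$ on $[\tau,p]$ by letting $1/\tilde Q$ run linearly from $1/x$
to $1/q$. Then $\tilde Q\le x$, and $\tilde Q\le Q$ by Claim~\ref{claim:reg}.
Direct integration gives $\int_\tau^p\tilde Q^2=(p-\tau)xq$. Since $B$ is
increasing, Claim~\ref{claim:B}(a) yields
\[
 V(\tau)\ge\int_\tau^pB(\tilde Q(t))\dd t
 \ge\frac{B(x)}{x^2}(p-\tau)xq=pq\,U\,\frac{B(x)}x .
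\]
The second bound is trivial if $\tau=0$, since then $x=1$. Otherwise $u<U$
means $\tau\le w<p$. For such $u$, Claim~\ref{claim:reg} gives
$(w-\tau)\Pr[v>w]=u\,wQ(w)\ge u\,pq(1-x)$. Now take the expectation over $u$.
\end{proof}

We apply Lemma~\ref{lem:matroid} with $\alpha=\eps$ and
$Z_i=(1-\eps)\varphi_i^+$. Note that $((1-\eps)p-\tau)q=pq(U-\eps)$. By
\eqref{eq:profit} and Lemma~\ref{lem:myerson}, we get $\Rev\ge(1-\eps)\OPT$ as
soon as $\Pr[u\le\eps]\ge1/c$ and, in the setting of Lemma~\ref{lem:terms},
\begin{equation}\label{eq:goal}
 V(\tau)+M(\tau)\ge pq\,(U-\eps)\qquad\text{whenever }U>\eps .
\end{equation}

\subsection{Three or more copies}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c\ge3$]
Let $\eps=e^{1-c}/2$. The handicap equals $\eps$ with probability $1/c$ and
otherwise has density $1/(cu)$ on $[2\eps,1]$. The latter part has mass
$(c-1)/c$, as required. For $U>\eps$ we have $G(U)=\max\{\eps,U-\eps\}$.
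Lemma~\ref{lem:terms} and Claim~\ref{claim:B}(b) give
\[
 V(\tau)+M(\tau)\ge pq\,(U-\eps)\Bigl(\frac{B(x)}x+(1-x)^c\Bigr)
 \ge pq\,(U-\eps),
\]
which is \eqref{eq:goal}.
\end{proof}

\subsection{A single duplicate of each bidder}

Claim~\ref{claim:B}(b) fails for $c=2$. We make up the difference with a small
extra probability of a large handicap.

\begin{proof}[Proof of Theorem~\ref{thm:main} for $c=2$]
Let $\eps=1/5$. The handicap equals $1/5$ with probability $1/2$, has density
$1/(2u)$ on $[2/5,1]$, and equals $4/5$ with the remaining probability
$\frac12(1-\ln\frac52)$. Put $\delta=\frac45(1-\ln\frac52)\in(0.06,0.07)$.
Then $G$ vanishes on $[0,\eps]$, and for $U>\eps$,
\[
 G(U)=\max\{\eps,U-\eps\}+\delta\cdot\one\{U>4/5\}.
\]

We verify \eqref{eq:goal}. Lemma~\ref{lem:terms} gives $V(\tau)\ge pqUx$,
which suffices if $x=1$. So assume $x<1$, whence $\tau>0$, and let
$y=x/(1-x)$. By \eqref{eq:odds}, $pq/\tau\le y$. For $u<U$, convexity gives
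$1/Q(w)\le1+(w/p)(1/q-1)$, and therefore
\[
 \frac{pq}{wQ(w)}\le1+pq\Bigl(\frac1w-\frac1p\Bigr)
 =1+\frac{pq}\tau(U-u)\le1+y(U-u).
\]
Write $G=G(U)$ and $H=2\E[u(U-u)^+]=\int_0^UG(z)\dd z$. By Jensen's inequality,
\[
 \frac{M(\tau)}{pq(1-x)}\ge2\E\Bigl[\frac{u\cdot\one\{u<U\}}{1+y(U-u)}\Bigr]
 \ge\frac{G^2}{G+yH}=G-\frac{yGH}{G+yH}.
\]
Divide \eqref{eq:goal} by $pq(1-x)$ and use $1/(1-x)=1+y$. We find that it is
enough to prove
\begin{equation}\label{eq:two}
 \eps y+\bigl(G-(U-\eps)\bigr)\ge\frac{yGH}{G+yH}.
\end{equation}

\paragraph{Case 1: $U\le4/5$.}
Here $H\le0.04+0.16=\eps$. The right side of \eqref{eq:two} is at most
$yH\le\eps y$, and $G\ge U-\eps$.

\paragraph{Case 2: $U>4/5$.}
The left side of \eqref{eq:two} is $\eps y+\delta$. We have
$H\le0.34+\delta/5<\frac{16}9\eps$ and $G\le0.8+\delta<16\delta$. By the
Cauchy--Schwarz inequality,
\[
 \eps y+\delta\ge\frac9{16}\,yH+\frac1{16}\,G
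 \ge\frac{(\frac34+\frac14)^2}{\frac1{yH}+\frac1G}=\frac{yGH}{G+yH}.
 \qedhere
\]
\end{proof}

\section{Limits on All Prior-Independent Auctions}
\label{sec:lower}

\begin{theorem}\label{thm:lower}
Consider truthful prior-independent auctions, possibly randomized and possibly
serving several members of one population.
\begin{enumerate}
\item For every integer $c\ge1$ and every $\rho>1-e^{-c}$, there are $n$ and
$k$ such that no auction of $k$ identical items to $c$ copies of each of $n$
bidders earns $\rho\OPT$ for all regular distributions.
\item Let there be one item and $n\ge2$ populations, of any sizes
$c_1,\dots,c_n\ge1$ with average $c$. No auction earns $\rho\OPT$ for all
regular distributions if
\[
 \rho>1-\frac{e^{-c}}{16(1+c)^3}.
\]
\end{enumerate}
\end{theorem}

For $\delta>0$ and $h>1$, let $F_{\delta,h}$ have $Q(w)=\delta/(w+\delta)$ on
$[0,h]$ and $Q(w)=0$ above $h$. Its revenue curve is the triangle
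$\min\{hq,\delta(1-q)\}$, so it is regular. Values below $1$ reveal nothing
about $h$.

Fix $\bar u\in(0,1)$ and put $\eta=\bar ue^{-c}$. Let $U\in[\eta,\bar u]$ be
random, with $\Pr[U\ge z]=\eta/z$ on this interval. Then $\E U=(1+c)\eta$. A
\emph{hidden} population has the distribution $F_{\delta,h}$ with $h=1/(1-U)$,
where $U$ is drawn independently for each such population. Expectations in
this section include these draws. The \emph{gain} from a bidder is her payment
minus her probability of being served. With $k$ items, the revenue is at most
$k$ plus the sum of all gains.

\begin{lemma}\label{lem:hidden}
In any truthful prior-independent auction, the expected gain from a member of
a hidden population of size $c_i$ is at most
$\delta\eta+(c_i-1)\delta^2(1+c)\eta$.
\end{lemma}

\begin{proof}
Fix all the other bids. By Myerson's payment identity, the bidder's gain at
value $v$ is at most $\int(w-1)^+\one\{w\le v\}\dd\mu(w)$. Here $\mu$ is a
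measure of mass at most $1$ that depends only on those bids. For $w>1$ and
$z=1-1/w$,
\begin{equation}\label{eq:gain}
 (w-1)\Pr[v\ge w\mid U]\le\delta z\cdot\one\{U\ge z\}.
\end{equation}
Suppose that the other members of her population all bid below $1$. Given all
the other bids, $U$ then still has its original distribution, so the right
side of \eqref{eq:gain} has expectation at most $\delta\eta$. The
complementary event has probability at most $(c_i-1)\delta$ for every $U$. On
that event we bound \eqref{eq:gain} by $\delta U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
An auction that earns $\rho\OPT$ for all regular distributions has expected
revenue at least $\rho\E\OPT$ when the distributions are random.

\paragraph{Part 1.}
Let all $n$ populations be hidden, and let
$k=\lceil n\delta\E[1/h]\rceil=\lceil n\delta(1-(1+c)\eta)\rceil$. By
Lemma~\ref{lem:hidden}, the expected revenue is at most
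\[
 k+cn\delta\eta(1+c^2\delta)\le1+n\delta(1-\eta+c^3\delta).
\]
An informed seller can offer each original bidder her own $h$ while supply
lasts. The bidders are willing to buy independently, each with probability
$\E[\delta/(h+\delta)]<\delta\E[1/h]$. So the supply suffices with probability
tending to $1$ as $n\to\infty$. Since $h$ is bounded and
$h\delta/(h+\delta)\ge\delta/(1+\delta)$, we get
$\E\OPT\ge n\delta/(1+\delta)-o(n)$. Let $n\to\infty$, then $\delta\to0$, and
then $\bar u\to1$. The ratio of the two bounds tends to $1-e^{-c}$.

\paragraph{Part 2.}
Give a largest population the constant value $1$. Its members yield no
positive gain. Let the other $n-1$ populations be hidden; together they have
at most $c(n-1)$ members. Take $\bar u=1/2$ and $\delta=\Gamma/(n-1)$, where
$\Gamma=\frac12(1+c)^{-3}$. By Lemma~\ref{lem:hidden}, the expected revenue is
at most
\[
 L_0=1+c\Gamma\eta+c^2\Gamma^2(1+c)\eta .
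\]
An informed seller can offer the hidden bidders their prices $h$ in turn, and
sell at price $1$ if they all refuse. Each offer is reached with probability
at least $(1+\delta)^{-(n-2)}$. It then adds
$\E[(h-1)\delta/(h+\delta)]\ge\delta\E U/(1+\delta)$ to the revenue. As
$(1+\delta)^{-(n-1)}\ge1-\Gamma$, we have
\[
 \E\OPT\ge L_1=1+\Gamma(1-\Gamma)(1+c)\eta .
\]
Now $L_1-L_0=\Gamma\eta\,(1-(1+c)(1+c^2)\Gamma)\ge\Gamma\eta/2$ and
$L_1\le2$. Hence $\rho\le L_0/L_1\le1-\Gamma\eta/4$, which is the stated bound.
\end{proof}

The same distributions show that VCG converges slowly.

\begin{example}\label{ex:vcg}
Sell one item to a population of constant value $1$ and a population
$F_{\delta,h}$, each of size $c\ge2$. The Vickrey auction earns at most
$1+\binom c2\int_1^\infty(\delta/w)^2\dd w\le1+c^2\delta^2/2$, while
$\OPT\ge1+\delta(h-1)/(h+\delta)$. Taking $\delta=1/c^2$ and $h\to\infty$
shows that it can lose a $1/(2c^2+2)$ fraction.

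Next take $N$ populations $F_{\delta,h}$, together with
$k=\lceil cN\delta\rceil$ items and $k$ populations of value $1$. With
probability tending to $1$ as $N\to\infty$, at most $k$ bids exceed $1$. Each
VCG winner then pays at most the larger of $1$ and the second bid in her
population. So VCG earns at most $k+Nc^2\delta^2/2+o(N)$, while
$\OPT\ge k+N\delta(h-1)/(h+\delta)-o(N)$. Letting $\delta\to0$ and
$h\to\infty$ shows that its guarantee is at most $c/(c+1)$.
\end{example}

\section{Tighter Analysis for Many Copies}
\label{sec:sharp}

The factor $e/2$ between Theorems~\ref{thm:main} and~\ref{thm:lower} is the
cost of the atom at $\eps$, which Lemma~\ref{lem:matroid} needed. For large
$c$ we can do without it.

\begin{theorem}\label{thm:sharp}
Let $c\ge7$, and let the handicap have density $1/(cu)$ on $[e^{-c},1]$. For
every matroid and all regular distributions,
\[
 \Rev\ge\Bigl(1-\Bigl(1+\frac{11}{c-1}\Bigr)e^{-c}\Bigr)\OPT .
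\]
\end{theorem}

In this section $\eps=e^{-c}$ and $\lambda=6/(c-1)$. Let
$x_i(t)=\Pr[s_i>t]$ and $y_i(t)=\Pr[(1-\eps)\varphi_i>t]$. For almost every
$t\ge0$,
\begin{equation}\label{eq:range}
 y_i\le Q_i\qquad\text{and}\qquad B(Q_i)\le x_i\le1-(1-Q_i)^c .
\end{equation}
For $x,y\in[0,1)$ define
\[
 D(x,y)=\int_y^x\frac{x-z}{1-z}\dd z=x-y+(1-x)\ln\frac{1-x}{1-y}\ \ge0,
\]
and set $D(1,y)=1-y$. By \eqref{eq:range}, $y_i=1$ forces $x_i=1$, so
$D(x_i,y_i)$ is defined almost everywhere.

We first prove a version of Lemma~\ref{lem:matroid} that pays the error $D$ in
place of assuming domination. It rests on the concavity of Poisson rounding
for matroids, due to Dughmi, Roughgarden and Yan \cite{DRY11}, whose short
argument we include.

\begin{lemma}\label{lem:poisson}
$\displaystyle(1-\eps)\OPT\le
T+\sum_i\E\int_{\tau_i}^\infty\bigl(y_i+D(x_i,y_i)\bigr)\dd t$.
\end{lemma}

\begin{proof}
Let $f(x)$ be the expected rank of a set $A$ that contains each $i$
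independently with probability $x_i$, and let
$\pi_i=\partial f/\partial x_i$. In the variables $a_i=-\ln(1-x_i)$, the first
derivatives of $f$ are $(1-x_i)\pi_i=\E[\rank(A+i)-\rank(A)]$. The second
derivatives are
\[
 \E\bigl[\rank(A+i+j)-\rank(A+i)-\rank(A+j)+\rank(A)\bigr].
\]
The bracket is $-1$ if, after contracting $A$, the elements $i$ and $j$ are
non-loops that are equal or parallel. Otherwise it is $0$. Being parallel is
an equivalence relation, so the Hessian is negative semidefinite and $f$ is
concave in $a$. Its tangent inequality at $x$ reads
\[
 f(y)\le f(x)+\sum_i\pi_i(1-x_i)\ln\frac{1-x_i}{1-y_i}
 =f(x)-\sum_i\pi_ix_i+\sum_i\pi_i\bigl(y_i+D(x_i,y_i)\bigr).
\]
The bound extends to coordinates with $x_i=1$ by letting first $x_i$ and then,
if necessary, $y_i$ tend to $1$.

Apply it at $x=x(t)$ and $y=y(t)$. Then $\pi_i=\Pr[\tau_i\le t]$, and by
\eqref{eq:count}, $f(x)-\sum_i\pi_ix_i=\E|\{i\in W:\tau_i>t\}|$. Integrate
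over $t$, and note that $\int_0^\infty f(y(t))\dd t=(1-\eps)\OPT$.
\end{proof}

The auction's payments cover all but a $\lambda$ fraction of the error.

\begin{lemma}\label{lem:error}
For every population and every $\tau\ge0$,
\[
 V(\tau)+M(\tau)\ge\int_\tau^\infty\bigl(y+(1-\lambda)D(x,y)\bigr)\dd t .
\]
\end{lemma}

\begin{proof}
Let $\Pi(t)=\int_t^\infty y=\E((1-\eps)\varphi-t)^+$. Since
$G(U)=(U-\eps)^+$, Lemma~\ref{lem:terms} and \eqref{eq:profit} give
$M(\tau)\ge(1-Q(\tau))^c\,\Pi(\tau)$.

Below the top of the support $1/Q$ is convex and nondecreasing, so $Q$ is
locally Lipschitz there. Where $Q$ is differentiable, the tangent inequality
for $1/Q$ gives $-Q'(t)(p-t)Q(p)\le Q(t)^2$ for all $p>t$. Hence
$-Q'\Pi\le Q^2$ by \eqref{eq:profit}. The function $(1-Q)^c\,\Pi$ tends to $0$
at the top of the support. Integrating its derivative, we get
\[
 M(\tau)\ge\int_\tau^\infty\bigl(y(1-Q)^c-cQ^2(1-Q)^{c-1}\bigr)\dd t .
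\]
It is therefore enough to prove, for $q=Q(t)$ and $x,y$ as in
\eqref{eq:range}, that
\begin{equation}\label{eq:pointwise}
 B(q)-cq^2(1-q)^{c-1}-y\bigl(1-(1-q)^c\bigr)\ge(1-\lambda)D(x,y).
\end{equation}
If $q=1$, the left side is $1-y=D(x,y)$. So let $q<1$ and put
$\bar x=1-(1-q)^c$.

We claim that $D(x,y)\le D(\bar x,y)$. If $x\ge y$, this holds because $D$ is
increasing in $x$ on $[y,1]$. If $x<y$, then $B(q)<q$, so $q<1/c$ by
Claim~\ref{claim:B}(c). In that case $D(x,y)\le q^2$, whereas
$\bar x\ge cq/2\ge3q$ gives $D(\bar x,y)\ge(\bar x-y)^2/2\ge2q^2$.

We may thus take $x=\bar x$. The left side of \eqref{eq:pointwise} is affine
in $y$ and the right side is convex, so we need only check $y=0$ and $y=q$.
Put $\beta=-\ln(1-q)$ and $g(a)=1-e^{-a}(1+a)$. After dividing the second by
$1-q$, the two inequalities are
\begin{align*}
 1-(1-q)^{c-1}\bigl(1+(c-1)q+cq^2\bigr)&\ge(1-\lambda)\,g(c\beta),\\
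 1-(1-q)^{c-2}\bigl(1+(c-2)q+(c+1)q^2\bigr)&\ge(1-\lambda)\,g((c-1)\beta).
\end{align*}
For $\ell\ge5$ we have
\[
 1+(\ell-1)q+(\ell+2)q^2\le(1+(\ell-3)q)(1+2q+3q^2)
 \le\frac{1+(\ell-3)\beta}{(1-q)^2}.
\]
So the two left sides are at least $g((\ell-3)\beta)$, with $\ell=c$ and
$\ell=c-1$ respectively. Finally, $g(a)/a^2=\int_0^1ze^{-az}\dd z$ is
decreasing, and hence
$g((\ell-3)\beta)\ge(1-3/\ell)^2g(\ell\beta)\ge(1-\lambda)g(\ell\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We have $\Pr[u\le e\eps]=1/c$. Lemma~\ref{lem:matroid} with
$Z_i=(1-e\eps)\varphi_i^+$ gives
\[
 (1-e\eps)\OPT\le T+\sum_i\E\int_{\tau_i}^\infty y_i\dd t .
\]
Add $\lambda$ times this inequality to $1-\lambda$ times that of
Lemma~\ref{lem:poisson}. By Lemma~\ref{lem:error} and \eqref{eq:rev}, the
right side of the sum is at most $\Rev$. The left side is
$(1-\eps-\lambda(e-1)\eps)\OPT$, and $6(e-1)<11$.
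\end{proof}

\section{The Handicapped Auction for Additive Bidders}
\label{sec:additive}

Now there are $m$ heterogeneous items. Bidder $i$ is additive, and her value
for item $j$ is drawn from a regular distribution $F_{ij}$. All $nm$ values
are independent. In this section $\OPT$ is the supremum of the revenue from
the original bidders over all randomized BIC and interim individually rational
mechanisms.

\begin{theorem}\label{thm:additive}
Let $\eps\in(0,1)$ and $c\ge13+6\ln m+3\ln(1/\eps)$. There is a handicap
distribution, depending only on $c$ and $\eps$, such that selling each item by
a separate handicapped auction to $c$ copies of each bidder is truthful and
earns at least $(1-\eps)\OPT$.
\end{theorem}

The term $\ln(1/\eps)$ is necessary up to a constant factor by
Theorem~\ref{thm:lower}. So is the term $\ln m$ if items are sold separately.
Indeed, $c$ copies multiply the best revenue from an item by at most $c$,
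while bundling can gain a factor $\Omega(\log m)$ \cite{HN17}.

We use the quantile-based duality benchmark of Eden et al.\ \cite{EFFTW17},
which builds on \cite{CDW16}. Generate the values from independent uniform
quantiles $q_{ij}$. Let $\Phi_{ij}=\varphi_{ij}$ if $q_{ij}$ is the smallest
of bidder $i$'s quantiles, and let $\Phi_{ij}=v_{ij}$ otherwise. Put
$K=2+\ln m$.

\begin{lemma}\label{lem:dual}
We have $\OPT\le\sum_j\E\max_i\Phi_{ij}^+$. Moreover, for all $t\ge0$,
\begin{equation}\label{eq:K}
 \E(\Phi_{ij}-t)^+\le K\sup_p\,(p-t)^+Q_{ij}(p).
\end{equation}
\end{lemma}

\begin{proof}
Call the supremum $P$. Then $\E(\varphi_{ij}-t)^+=P$ and
$(v_{ij}(q)-t)^+\le P/q$. Given $q_{ij}=q$, some other quantile of bidder $i$
is smaller with probability at most $\min\{1,mq\}$. So the left side of
\eqref{eq:K} is at most $P+P\int_0^1\min\{1/q,m\}\dd q=KP$.

For the first statement, let $p_i$ and $a_{i1},\dots,a_{im}$ be bidder $i$'s
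interim payment and allocations. Condition on her quantiles for the items
other than $j$, and on the event that $q_{ij}$ is smaller than all of them.
This restricts $q_{ij}$ to an initial interval, which leaves its virtual
values unchanged. As functions of $v_{ij}$, the allocation $a_{ij}$ and the
net payment $p_i-\sum_{l\ne j}a_{il}v_{il}$ form an incentive compatible and
individually rational single-parameter mechanism. By Lemma~\ref{lem:myerson},
the conditional expectation of $p_i$ is at most that of
$\sum_la_{il}\Phi_{il}$. Remove the conditioning, sum over $i$, and use the
fact that each item is allocated at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Truthfulness follows from additivity. We describe the handicap through the
markup $\mu=u/(1-u)$, so that $w=(1+\mu)\tau$. Let $\mu$ equal $0$ with
probability $1/c$, have density $3/(c\mu)$ on $[\eps,1]$, and equal $1$ with
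the remaining probability, which is at least $6K/c$.

Fix an item $j$. The variables $Z_i=(1-\eps)\Phi_{ij}^+\le v_{ij}$ are
independent. By Lemma~\ref{lem:dual}, and Lemma~\ref{lem:matroid} with
$\alpha=0$, it suffices to show that $V(\tau)+M(\tau)\ge\E(Z-\tau)^+$ for each
population. We drop the indices and put $x=Q(\tau)$.

\paragraph{Case 1: $x>1/c$.}
Let $t_0=v(1/c)\ge\tau$. For $t\in[\tau,t_0]$, Claim~\ref{claim:B}(c) gives
$B(Q(t))\ge Q(t)\ge\Pr[Z>t]$. It remains to show that
$V(t_0)\ge\E(Z-t_0)^+$. This is trivial if $t_0$ is the top of the support.
Otherwise $Q(t_0)=1/c$, and Lemma~\ref{lem:terms} gives
\[
 V(t_0)\ge cB(1/c)\sup_p\,(p-t_0)^+Q(p).
\]
Since $cB(1/c)\ge c/6\ge K$, the bound follows from \eqref{eq:K}.

\paragraph{Case 2: $x\le1/c$.}
Now $(1-x)^c\ge1/3$, so the definition of $M$ gives
\[
 M(\tau)\ge\int_{(1+\eps)\tau}^{2\tau}Q(w)\dd w
 +K\,\frac{2\tau\Pr[v>2\tau]}{1-x}.
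\]
By Claim~\ref{claim:reg}, the last fraction is at least $pQ(p)$ for every
$p>2\tau$. By \eqref{eq:K}, the last term is then at least
$\E(\Phi-2\tau)^+$. As $\Phi\le v$ and $1+\eps\le1/(1-\eps)$, we conclude that
\[
 M(\tau)\ge\E\bigl(\Phi-(1+\eps)\tau\bigr)^+\ge\E(Z-\tau)^+ .\qedhere
\]
\end{proof}

\section{Conclusion and Open Questions}
\label{sec:conclusion}

In asymmetric markets, competition never fully replaces knowledge of the
priors. With the right auction, however, each further copy of the market
divides the worst-case loss by about $e$, and no truthful prior-independent
auction improves at a faster rate.

Some gaps remain. We do not know whether $1-e^{-c}$ is attained exactly for
any fixed $c$. For one duplicate per bidder, the best guarantee over all
matroids lies between $0.8$ and $0.865$. For a single item, our bounds on the
loss differ by a factor of order $c^3$. Because we change the auction, we also
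do not settle the exact constants for the plain Vickrey auction that are asked
for in \cite{HR09,FLR19}.

Lemmas~\ref{lem:matroid} and~\ref{lem:poisson} depend on the matroid
structure. It would be interesting to know how many copies are needed under
general downward-closed constraints, or for unit-demand bidders with
heterogeneous items.

\begin{thebibliography}{99}

\bibitem{AB20} A.~Allouah and O.~Besbes. Prior-independent optimal auctions.
\emph{Management Science}, 66(10), 2020.

\bibitem{BFL26} M.~Babaioff, Y.~Feng, and Z.~Luo. Strengthening
Bulow-Klemperer-style results for multi-unit auctions. arXiv:2602.11959, 2026.

\bibitem{BS08} D.~Bergemann and K.~Schlag. Pricing without priors.
\emph{Journal of the European Economic Association}, 6(2--3), 2008.

\bibitem{BW19} H.~Beyhaghi and S.~M. Weinberg. Optimal (and benchmark-optimal)
competition complexity for additive buyers over independent items. In
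\emph{STOC}, 2019.

\bibitem{BCDEFV24} J.~Brustle, J.~Correa, P.~D\"utting, T.~Ezra, M.~Feldman,
and V.~Verdugo. The competition complexity of prophet inequalities.
arXiv:2402.11084, 2024.

\bibitem{BK96} J.~Bulow and P.~Klemperer. Auctions versus negotiations.
\emph{American Economic Review}, 86(1), 1996.

\bibitem{BR89} J.~Bulow and J.~Roberts. The simple economics of optimal
auctions. \emph{Journal of Political Economy}, 97(5), 1989.

\bibitem{CS21} L.~Cai and R.~R. Saxena. 99\% revenue with constant enhanced
competition. In \emph{EC}, 2021.

\bibitem{CDW16} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based
unified approach to Bayesian mechanism design. In \emph{STOC}, 2016.

\bibitem{CR14} R.~Cole and T.~Roughgarden. The sample complexity of revenue
maximization. In \emph{STOC}, 2014.

\bibitem{DRWX24} M.~Derakhshan, E.~Ryu, S.~M. Weinberg, and E.~Xue. Settling
the competition complexity of additive buyers over independent items.
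arXiv:2403.03937, 2024.

\bibitem{DRY15} P.~Dhangwatnotai, T.~Roughgarden, and Q.~Yan. Revenue
maximization with a single sample. \emph{Games and Economic Behavior}, 91,
2015.

\bibitem{DRY11} S.~Dughmi, T.~Roughgarden, and Q.~Yan. From convex
optimization to randomized mechanisms: toward optimal combinatorial auctions.
In \emph{STOC}, 2011.

\bibitem{EFFTW17} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, and
S.~M. Weinberg. The competition complexity of auctions: a Bulow-Klemperer
result for multi-dimensional bidders. In \emph{EC}, 2017.

\bibitem{FFR18} M.~Feldman, O.~Friedler, and A.~Rubinstein. 99\% revenue via
enhanced competition. In \emph{EC}, 2018.

\bibitem{FJ24} Y.~Feng and Y.~Jin. Beyond regularity: simple versus optimal
mechanisms, revisited. arXiv:2411.03583, 2024.

\bibitem{FILS15} H.~Fu, N.~Immorlica, B.~Lucier, and P.~Strack. Randomization
beats second price as a prior-independent auction. In \emph{EC}, 2015.

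\bibitem{FLR19} H.~Fu, C.~Liaw, and S.~Randhawa. The Vickrey auction with a
single duplicate bidder approximates the optimal revenue. arXiv:1905.03773,
2019.

\bibitem{GHZ19} C.~Guo, Z.~Huang, and X.~Zhang. Settling the sample complexity
of single-parameter revenue maximization. In \emph{STOC}, 2019.

\bibitem{HN17} S.~Hart and N.~Nisan. Approximate revenue maximization with
multiple items. \emph{Journal of Economic Theory}, 172, 2017.

\bibitem{HJ21} J.~Hartline and A.~Johnsen. Lower bounds for prior independent
algorithms. Preprint, 2021.

\bibitem{HJL20} J.~Hartline, A.~Johnsen, and Y.~Li. Benchmark design and
prior-independent optimization. In \emph{FOCS}, 2020.

\bibitem{HR09} J.~D. Hartline and T.~Roughgarden. Simple versus optimal
mechanisms. In \emph{EC}, 2009.

\bibitem{M81} R.~Myerson. Optimal auction design. \emph{Mathematics of
Operations Research}, 6(1), 1981.

\bibitem{SS13} B.~Sivan and V.~Syrgkanis. Vickrey auctions for irregular
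distributions. In \emph{WINE}, 2013.

\bibitem{Vic61} W.~Vickrey. Counterspeculation, auctions, and competitive
sealed tenders. \emph{Journal of Finance}, 16(1), 1961.

\end{thebibliography}

\appendix

\section{Technical results}
\label{app}

\begin{proof}[Proof of Claim~\ref{claim:reg}]
Let $0\le a<b\le p$, let $\theta\in[0,1]$, and put $t=(1-\theta)a+\theta b$.
Define $q$ by $1/q=(1-\theta)/Q(a)+\theta/Q(b)$. The points $(Q(a),aQ(a))$ and
$(Q(b),bQ(b))$ lie on or below the graph of $R$. Their convex combination with
weights $(1-\theta)q/Q(a)$ and $\theta q/Q(b)$ is $(q,tq)$. Concavity gives
$R(q)\ge tq$, that is, $Q(t)\ge q$. So $1/Q$ is convex on $[0,p]$. Being also
nondecreasing, it is continuous on $[0,p)$, and there is no atom there.
Finally, $Q(0)=1$, so for $p>0$ convexity gives
\[
 \frac1{Q(w)}-1\le\frac wp\Bigl(\frac1{Q(p)}-1\Bigr)\le\frac w{pQ(p)}.
\]
This rearranges to \eqref{eq:odds}, which is trivial for $p=0$.
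\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:B}]
(a) Since $B'(x)=c(c-1)x(1-x)^{c-2}$, we have
\[
 B(x)/x^2=c(c-1)\int_0^1z(1-xz)^{c-2}\dd z .
\]

(b) Condition on the first trial. The other $c-1\ge2$ trials contain two
successes with probability at least $x^2$. Hence
\[
 B(x)\ge x\bigl(1-(1-x)^{c-1}\bigr)+(1-x)x^2
 \ge x-x(1-x)^{c-1}+x^2(1-x)^{c-1}=x\bigl(1-(1-x)^c\bigr).
\]

(c) At $x=1/c$, the probability of exactly two successes is
$\frac12(1-1/c)^{c-1}\ge\frac1{2e}>\frac16\ge\frac1c$. For $x<1$, the
inequality $B(x)\ge x$ is equivalent to
$(c-2)\ln(1-x)+\ln(1+(c-1)x)\le0$. This function is concave, vanishes at $0$,
and is nonpositive at $1/c$. It is therefore nonpositive on $[1/c,1)$. Also
$B(1)=1$.
\end{proof}

\end{document}
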